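\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sl}{\mathcal S}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{Im}

\title[Hyperbolization of punctured torus bundles]{A short proof of hyperbolization for once-punctured torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We hyperbolize once-punctured torus bundles, and also two-bridge link complements, without using volume: Brouwer's theorem supplies edge lengths for the canonical ideal triangulation, and a summation by parts shows that no tetrahedron is flat.
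\end{abstract}

\maketitle

\section{Introduction}

A matrix $\varphi\in\SL_2(\Z)$ acts linearly on the once-punctured torus $T:=(\R^2\smallsetminus\Z^2)/\Z^2$, and every orientation-preserving diffeomorphism of $T$ is isotopic to such a map. Write $V_\varphi$ for the mapping torus, the quotient of $T\times\R$ by $(x,t)\mapsto(\varphi(x),t+1)$. The following result is due to Thurston (see Otal \cite{Otal}).

\begin{theorem}\label{main}
Let $\varphi\in\SL_2(\Z)$ have two distinct real eigenvalues. Then $V_\varphi$ carries a complete hyperbolic metric of finite volume.
\end{theorem}

Our purpose is to give a short elementary proof. Like Gu\'eritaud's proof \cite{Gue}, it shows in addition that the monodromy triangulation of Floyd and Hatcher \cite{FH} is realized by nondegenerate geodesic ideal tetrahedra. Positive and negative eigenvalues are treated together.

Gu\'eritaud maximizes volume over a polytope of dihedral angles, following Casson and Rivin \cite{Rivin,FG}. His argument needs the theorem that critical points are complete structures, a description of the cusp tessellation, and the behavior of volume at two kinds of degeneracy. Flat tetrahedra are then excluded by a lemma of plane geometry and by deformations adapted to the local combinatorics. We use none of these. Our unknowns are edge lengths, so that completeness is built in, and we find them with Brouwer's fixed point theorem. Lengths and angles then combine into one complex number per edge. Along each fan of the Farey tessellation these numbers obey a linear recurrence, and summing it by parts (Lemma \ref{green}) excludes flat tetrahedra in a few lines.

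Several ingredients are borrowed. From \cite{Gue} we take the parameters $w_n$, the notion of hinge, the positive angles of Lemma \ref{positive}, the domino argument of Lemma \ref{domino}, and the idea of testing a flat hinge against its adjacent fans. Lengths between horospheres come from Penner \cite{Penner}. Assigning angles to lengths that violate the triangle inequality is a device of Bobenko, Pinkall and Springborn \cite{BPS} and of Luo and Yang \cite{LY}; Proposition \ref{brouwer} is a variant of an existence result in \cite{LY}, with a proof that needs no potential function. The recurrence is that of complex Markoff triples, used for these bundles by J{\o}rgensen \cite{Jor}, Bowditch \cite{Bow} and Parker \cite{Parker}; see also \cite{ASWY,HI}. The summation is the usual Green identity for a three-term recurrence, and its conclusion is akin to the ``handedness'' results of Gu\'eritaud and Schleimer \cite{GS}. What is new here, to our knowledge, is its use to rule out flat tetrahedra.

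Lackenby \cite{Lack} showed that the monodromy triangulation is the Epstein--Penner decomposition, and Ge \cite{Ge} has recently given a proof that every cusped hyperbolic $3$--manifold has a geometric ideal triangulation. Both start from the hyperbolic metric, and neither is used here. Apart from the purely topological construction recalled in Section \ref{farey}, and Brouwer's theorem, our proof of Theorem \ref{main} is self-contained.

Section \ref{farey} fixes notation and Section \ref{lengths} finds the lengths. Sections \ref{some}--\ref{all} show that the tetrahedra are not flat, and Section \ref{gluing} glues them. Section \ref{example} contains an example. The Appendix, which is not needed for Theorem \ref{main}, adapts the argument to two-bridge links.

\section{The Farey tessellation and the canonical triangulation}\label{farey}

\subsection{Fans}
The Farey tessellation of $\mathbb H^2$ joins two rational slopes whenever their primitive vectors form a basis of $\Z^2$. The matrix $\varphi$ preserves it and acts as a hyperbolic isometry. The two fixed slopes are irrational, since a rational eigenvector would have eigenvalue $\pm1$. So the axis of $\varphi$, oriented in the direction of translation, crosses a sequence of Farey edges $(e_n)_{n\in\Z}$, and $\varphi(e_n)=e_{n+m}$ for some $m>0$.

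Let $p_n$ and $q_n$ be the left and right ends of $e_n$, and let $\Sl$ be the set of all these slopes. Let $v_n^-$ and $v_n^+$ be the third vertices of the Farey triangles just before and just after $e_n$. One passes from $e_n$ to $e_{n+1}$ by replacing one end with $v_n^+$. Put $\eps_n:=1$ if the left end is replaced, and $\eps_n:=-1$ if the right end is. Call $n$ a \emph{hinge} if $\eps_{n-1}\ne\eps_n$.

The edges $e_n$ ending at a given $v\in\Sl$ are consecutive and finite in number, as one sees by sending $v$ to $\infty$. They form the \emph{fan} $e_j,\dots,e_k$ of $v$. In particular both signs occur among the $\eps_n$, so hinges exist and $m\ge2$. For $j\le n\le k$, let $y_n$ be the other end of $e_n$, and put $y_{j-1}:=v_j^-$ and $y_{k+1}:=v_k^+$. We record two immediate facts.
\begin{itemize}
\item[(F1)] For $j\le n\le k$ we have $v_n^\pm=y_{n\pm1}$. No index with $j<n<k$ is a hinge.
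\item[(F2)] The edge $e_{j-1}$ joins $y_{j-1}$ to $y_j$, and $e_{k+1}$ joins $y_{k+1}$ to $y_k$. The slopes $y_{j-1}$ and $y_{k+1}$ lie on the same side of the axis as $v$, and $v=v_{j-1}^+=v_{k+1}^-$.
\end{itemize}

\subsection{Tetrahedra}
We recall the construction of \cite[Appendix]{FH}. Each rational slope gives a straight arc in $T$, and each Farey triangle gives an ideal triangulation of $T$ by three such arcs. Cutting $T$ along the arcs $p_n$ and $q_n$ leaves a parallelogram with diagonals $v_n^-$ and $v_n^+$. Lay a topological ideal tetrahedron $\Delta_n$ over this parallelogram, with its two lower faces meeting along $v_n^-$ and its two upper faces along $v_n^+$. Its three pairs of opposite edges have slopes
\[
(p_n,p_n),\qquad (q_n,q_n),\qquad (v_n^-,v_n^+).
\]
The upper faces of $\Delta_n$ and the lower faces of $\Delta_{n+1}$ lie over the same two triangles of $T$, and we glue them accordingly. As fans are finite, the resulting stack is $T\times\R$, with one edge for each $v\in\Sl$. Whatever the sign of its trace, the linear map $\varphi$ carries $\Delta_n$ to $\Delta_{n+m}$ and the edge $v$ to the edge $\varphi(v)$. The quotient is $V_\varphi$, triangulated by $m$ tetrahedra.

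\subsection{A symmetric operator}
For $f\colon\Sl\to\R$ put $(df)_n:=f(p_n)-f(q_n)$. The edges $e_n$ form a tree, so every real sequence is $df$ for some $f$, unique up to an additive constant. For a sequence $s$, define
\begin{equation}\label{defH}
(Hs)_n:=\eps_n\Big(s_{n+1}-\frac{s_n}2\Big)+\eps_{n-1}\Big(s_{n-1}-\frac{s_n}2\Big)
=\begin{cases}
\eps_n(s_{n+1}-s_{n-1})&\text{if $n$ is a hinge,}\\
\eps_n(s_{n+1}+s_{n-1}-s_n)&\text{otherwise.}
\end{cases}
\end{equation}
We identify $m$--periodic sequences with $\R^m$. On this space $H$ is symmetric, because $\eps_n$ is both the coefficient of $s_{n+1}$ in $(Hs)_n$ and that of $s_n$ in $(Hs)_{n+1}$. Moreover,
\begin{equation}\label{Hd}
(H\,df)_n=f(v_n^+)+f(v_n^-)-f(p_n)-f(q_n).
\end{equation}
Indeed, let $s=df$. Then $f(v_n^+)$ equals $f(q_n)+s_{n+1}$ if $\eps_n=1$, and $f(p_n)-s_{n+1}$ if $\eps_n=-1$. In both cases it equals $\frac12(f(p_n)+f(q_n))+\eps_n(s_{n+1}-s_n/2)$. The computation for $v_n^-$ is the same.

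\section{Finding lengths}\label{lengths}

Consider $m$--periodic sequences of nonnegative numbers with $\alpha_n+\beta_n+\gamma_n=\pi$, and put $w:=(\alpha+\beta)/2$, so that $0\le w_n\le\pi/2$. Call these angles \emph{balanced} if $\alpha-\beta=2Hw$, that is, if
\begin{equation}\label{balanced}
\alpha=w+Hw,\qquad \beta=w-Hw,\qquad \gamma=\pi-2w.
\end{equation}

\begin{lemma}\label{positive}
There exist balanced angles $\alpha^0,\beta^0,\gamma^0$ which are all positive.
\end{lemma}

\begin{proof}
If $j<k$ are consecutive hinges and $j\le n\le k$, put $w^0_n:=1+(n-j)(k-n)/m^2$. Then $1\le w_n^0\le 5/4<\pi/2$. By \eqref{defH}, the number $|(Hw^0)_n|$ is at most $1/4$ at a hinge, and equals $w_n^0-2/m^2$ elsewhere. So the angles defined from $w^0$ by \eqref{balanced} are positive.
\end{proof}

To any three positive numbers $a,b,c$ we attach \emph{angles} $\alpha,\beta,\gamma$. If the strict triangle inequalities hold, these are the angles opposite $a,b,c$ in a Euclidean triangle. Otherwise we call the triple \emph{flat}, and take the angle opposite the largest number to be $\pi$ and the other two to be $0$. The angles are continuous functions of $(a,b,c)$: they are given by the law of cosines, with the cosines truncated to $[-1,1]$.

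\begin{proposition}\label{brouwer}
There is $\sigma\in\R^m$ such that the angles of the triples
\[
(a_n,b_n,c_n):=\big(e^{\sigma_n},\,e^{-\sigma_n},\,e^{(H\sigma)_n}\big)
\]
are balanced. These triples are not all flat.
\end{proposition}

\begin{proof}
We seek a zero of the continuous map $F\colon\R^m\to\R^m$ given by $F(\sigma):=\alpha-\beta-2Hw$. Since the angles of Lemma \ref{positive} are balanced,
\[
F(\sigma)=(\alpha-\alpha^0)-(\beta-\beta^0)+H(\gamma-\gamma^0).
\]
Put $M_n:=\max(a_n,b_n,c_n)$ and
\[
D_n:=\alpha_n\log\frac{M_n}{a_n}+\beta_n\log\frac{M_n}{b_n}+\gamma_n\log\frac{M_n}{c_n},
\]
and define $D_n^0$ by the same formula with the angles $\alpha^0_n,\beta^0_n,\gamma^0_n$. Using first the symmetry of $H$, and then the fact that both sets of angles have sum $\pi$, we get
\begin{align*}
\sigma\cdot F(\sigma)
&=\sum_{n=1}^m\Big[(\alpha_n-\alpha_n^0)\log a_n+(\beta_n-\beta_n^0)\log b_n+(\gamma_n-\gamma_n^0)\log c_n\Big]\\
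&=\sum_{n=1}^m(D_n^0-D_n).
\end{align*}
If $\eta>0$ is the least of the angles of Lemma \ref{positive}, then $D_n^0\ge2\eta|\sigma_n|$. On the other hand $D_n\le\pi$. Indeed, if $a_n<M_n$ then $\alpha_n\le\pi/2$, so $\alpha_n\le\frac\pi2\sin\alpha_n\le\frac\pi2\,a_n/M_n$ by the law of sines (or trivially, in the flat case). Since $x\log(1/x)\le1$, each of the at most two nonzero terms of $D_n$ is at most $\pi/2$.

Thus $\sigma\cdot F(\sigma)>0$ on the sphere $|\sigma|=r$ for large $r$. It follows that $F$ has a zero, for otherwise $-rF/|F|$ would map the ball $|\sigma|\le r$ to itself with no fixed point.

Finally, a flat triple has $D_n=0$, while $D_n^0>0$ because its entries are not all equal. If all triples were flat, we would have $\sigma\cdot F(\sigma)>0$, hence $F(\sigma)\ne0$.
\end{proof}

Fix such a $\sigma$ from now on, together with its angles. Call the index $n$ \emph{flat} if $(a_n,b_n,c_n)$ is flat, or equivalently if $w_n\in\{0,\pi/2\}$.

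\section{Ruling out some degeneracies}\label{some}

\begin{lemma}\label{domino}
If $n$ is flat, then $n$ is a hinge, $w_n=0$, and neither $n-1$ nor $n+1$ is flat.
\end{lemma}

\begin{proof}
By \eqref{defH} and \eqref{balanced}, a flat index $n$ is of one of three types.
\begin{enumerate}
\item It is not a hinge. Then $w_{n-1}+w_{n+1}$ equals $\alpha_n$ or $\beta_n$, hence $0$ or $\pi$. Both neighbors of $n$ are flat.
\item It is a hinge and $w_n=\pi/2$. Then $|w_{n+1}-w_{n-1}|=|\alpha_n-\beta_n|/2=\pi/2$. Both neighbors are flat.
\item It is a hinge and $w_n=0$. Then $w_{n+1}=w_{n-1}$.
\end{enumerate}
In every case, if one neighbor of $n$ is flat then so is the other. Two adjacent flat indices would therefore make all indices flat, contrary to Proposition \ref{brouwer}. This leaves only the third type, with neither neighbor flat.
\end{proof}

\section{An algebraic lemma}\label{algebra}

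Choose $\ell,\theta\colon\Sl\to\R$ with $d\ell=\sigma$ and $d\theta=w$, and put
\[
z:=e^{\ell+i\theta}\colon\Sl\to\C^*,\qquad P_n:=z(p_n),\qquad Q_n:=z(q_n),\qquad Z_n^\pm:=z(v_n^\pm).
\]
By \eqref{Hd} and \eqref{balanced},
\begin{gather}
(a_n,b_n,c_n)=\frac1{|P_nQ_n|}\big(|P_n|^2,\ |Q_n|^2,\ |Z_n^-Z_n^+|\big),\label{moduli}\\
\alpha_n=\theta(v_n^-)+\theta(v_n^+)-2\theta(q_n),\qquad
\beta_n=2\theta(p_n)-\theta(v_n^-)-\theta(v_n^+).\label{args}
\end{gather}
Consequently
\[
\mu_n:=\frac{P_n^2+Q_n^2}{Z_n^-Z_n^+}=\frac{a_ne^{i\beta_n}+b_ne^{-i\alpha_n}}{c_n}.
\]
If $n$ is not flat, then $\mu_n=1$, because a Euclidean triangle satisfies $a\cos\beta+b\cos\alpha=c$ and $a\sin\beta=b\sin\alpha$. If $n$ is flat, then $\gamma_n=\pi$ by Lemma \ref{domino}, so $\mu_n=(a_n+b_n)/c_n$. Thus $0<\mu_n\le1$ in all cases.

To the Farey triangle between $e_n$ and $e_{n+1}$ we attach the Markoff ratio of its three vertices,
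\[
K_n:=\frac{P_n^2+Q_n^2+(Z_n^+)^2}{P_nQ_nZ_n^+}
=\frac{P_{n+1}^2+Q_{n+1}^2+(Z_{n+1}^-)^2}{P_{n+1}Q_{n+1}Z_{n+1}^-}.
\]
Substituting $P_n^2+Q_n^2=\mu_nZ_n^-Z_n^+$ gives the two linear relations
\begin{equation}\label{linear}
K_{n-1}P_nQ_n=Z_n^-+\mu_nZ_n^+,\qquad K_nP_nQ_n=\mu_nZ_n^-+Z_n^+.
\end{equation}
In particular $K_{n-1}=K_n$ whenever $n$ is not flat.

\begin{lemma}\label{green}
Let $v\in\Sl$ have fan $e_j,\dots,e_k$ with $j<k$, and suppose that at least one of $j-1$ and $k+1$ is not flat. Then $K_j,\dots,K_{k-1}$ have a common value $K$, and $\im(Kz(v))$ is positive if $v$ lies to the left of the axis, negative if it lies to the right.
\end{lemma}

\begin{proof}
By (F1) and Lemma \ref{domino}, no index with $j<n<k$ is flat, which proves the first claim. With $\tau:=Kz(v)$ and $Y_n:=z(y_n)$, the relations \eqref{linear} read
\[
\tau Y_j=\mu_jY_{j-1}+Y_{j+1},\qquad
\tau Y_n=Y_{n-1}+Y_{n+1}\quad(j<n<k),\qquad
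\tau Y_k=Y_{k-1}+\mu_kY_{k+1}.
\]
Multiply the $n$--th relation by $\overline{Y_n}$ and add. The sums $Y_{n+1}\overline{Y_n}+Y_n\overline{Y_{n+1}}$ are real, so
\[
(\im\tau)\sum_{n=j}^k|Y_n|^2=\mu_j\im\big(Y_{j-1}\overline{Y_j}\big)+\mu_k\im\big(Y_{k+1}\overline{Y_k}\big).
\]
By (F2), the two products on the right have arguments $w_{j-1}$ and $w_{k+1}$ if $v$ lies to the left, and $-w_{j-1}$ and $-w_{k+1}$ if it lies to the right. Both $w_{j-1}$ and $w_{k+1}$ belong to $[0,\pi/2]$, and at least one is nonzero.
\end{proof}

\section{Ruling out all degeneracies}\label{all}

\begin{proposition}\label{noflat}
No index is flat.
\end{proposition}

\begin{proof}
Suppose $n$ is flat, so that Lemma \ref{domino} applies. Since $w_n=0$, we may add a constant to $\theta$ to make $P_n$ and $Q_n$ positive reals.

Assume that $\eps_n=1$ and $\eps_{n-1}=-1$. Then $e_{n-1}$ joins $p_n$ to $v_n^-$, and $e_{n+1}$ joins $v_n^+$ to $q_n$. Hence $\arg Z_n^-=-w_{n-1}$ and $\arg Z_n^+=w_{n+1}$, and so
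\[
\im Z_n^-<0<\im Z_n^+.
\]
The fan of $p_n$ ends with $e_{n-1},e_n$, and the fan of $q_n$ begins with $e_n,e_{n+1}$. As $n\pm1$ are not flat, Lemma \ref{green} gives $\im(K_{n-1}P_n)>0>\im(K_nQ_n)$. Because $P_n$ and $Q_n$ are positive, we conclude from \eqref{linear} that
\[
0<\im\big((K_{n-1}-K_n)P_nQ_n\big)=(1-\mu_n)\im\big(Z_n^--Z_n^+\big)\le0,
\]
a contradiction. If $\eps_n=-1$ and $\eps_{n-1}=1$, then $p_n$ and $q_n$ trade roles and all the inequalities between imaginary parts are reversed.
\end{proof}

\section{Gluing the tetrahedra}\label{gluing}

We can now prove Theorem \ref{main}.

\subsection{Periodicity}
Since $\sigma$ and $w$ are periodic, $z\circ\varphi=\kappa z$ for a constant $\kappa\in\C^*$. Hence $K_{n+m}=K_n/\kappa$. By Proposition \ref{noflat} the sequence $(K_n)$ is constant, and it is nonzero by Lemma \ref{green}, applied to either end of $e_n$ for a hinge $n$. So $\kappa=1$, and $|z|$ descends to a function on the edges of $V_\varphi$.

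\subsection{Shapes}
Let $\lambda_{rs}=\lambda_{sr}$ be positive numbers attached to the edges of a tetrahedron with vertices $0,1,2,3$. Suppose that $\lambda_{01}\lambda_{23}$, $\lambda_{02}\lambda_{13}$, $\lambda_{03}\lambda_{12}$ are the sides of a nondegenerate Euclidean triangle. Then there is an ideal hyperbolic tetrahedron, with a horosphere at each vertex, in which horospheres $r$ and $s$ lie at signed distance $2\log\lambda_{rs}$. Its dihedral angle at an edge is the angle of that triangle opposite the product involving the edge. To see this, place vertex $0$ at $\infty$ in the upper half-space, with its horosphere at height $1$. Place the others at points $\xi_r\in\C$ with $|\xi_r-\xi_s|=\lambda_{rs}/(\lambda_{0r}\lambda_{0s})$, with horospheres of diameter $\lambda_{0r}^{-2}$, and recall that opposite dihedral angles are equal.

Give each edge of slope $v$ the number $|z(v)|$. By \eqref{moduli} and Proposition \ref{noflat}, this makes $\Delta_n$ a nondegenerate ideal tetrahedron, with dihedral angles $\alpha_n$ at $p_n$, $\beta_n$ at $q_n$, and $\gamma_n$ at $v_n^\pm$. Glue the $m$ tetrahedra of $V_\varphi$ by isometries of their faces. The three distances in an ideal triangle determine its three horocycles, so the horospheres match across every face.

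\subsection{Edges}
Since the horospheres match, there is no shearing along an edge. To compute the total angle around the edge $v$, let $e_j,\dots,e_k$ be its fan. For $j\le n\le k$ the tetrahedron $\Delta_n$ meets $v$ twice. By \eqref{args} and (F1), its angle there is
\[
\pm\big(\theta(y_{n-1})-2\theta(y_n)+\theta(y_{n+1})\big),
\]
with sign $+$ if $v$ lies to the left and $-$ otherwise. Summed over $n$, this telescopes to $w_{j-1}+w_{k+1}$ by (F2). The only other tetrahedra at $v$ are $\Delta_{j-1}$ and $\Delta_{k+1}$, so the total angle is
\begin{equation}\label{total}
2(w_{j-1}+w_{k+1})+\gamma_{j-1}+\gamma_{k+1}=2\pi.
\end{equation}
Thus the hyperbolic metric extends across the edges to all of $V_\varphi$.

\subsection{Completeness}
Shrink all horoballs by the same large amount. Their boundaries then cut small Euclidean triangles from the corners of the tetrahedra, and these triangles fit together into a closed flat surface $(E,g)$. The manifold is the union of a compact set and of $E\times[0,\infty)$ with the metric $e^{-2t}g+dt^2$. It is therefore complete and of finite volume, which proves Theorem \ref{main}. \qed

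\section{A numerical example}\label{example}

With $\rho_n:=P_n/Q_n$, the relation $\mu_n=1$ says that $\exp(H\log\rho)_n=\rho_n+\rho_n^{-1}$. Take $m=3$ and $(\eps_0,\eps_1,\eps_2)=(1,1,-1)$, a case where $\varphi$ has trace $\pm4$. The equations are
\[
\rho_1/\rho_2=\rho_0+\rho_0^{-1},\qquad
\rho_0\rho_2/\rho_1=\rho_1+\rho_1^{-1},\qquad
\rho_1/\rho_0=\rho_2+\rho_2^{-1}.
\]
They are solved in the first quadrant by $\rho_1=(1+i\sqrt7)/2$ and $\rho_0=\rho_2=\sqrt{\rho_1-1}$. The triangles of the two hinge tetrahedra have sides in the ratio $\sqrt2:1:\sqrt2$, and that of the third has sides in the ratio $2:1:\sqrt2$.

\appendix
\section{Two-bridge link complements}

The next theorem is a case of a result of Menasco \cite{Men}. Futer proved it by volume maximization in the appendix to \cite{Gue}.

\begin{theorem}
If a two-bridge link is neither trivial nor a torus link, its complement carries a complete hyperbolic metric of finite volume.
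\end{theorem}

We use the following topological description, due to Sakuma and Weeks \cite[Section II.2]{SW}. Such a link determines consecutive Farey edges $e_0,\dots,e_N$ crossed by a line, with at least one hinge among $1,\dots,N-1$. Each Farey triangle triangulates the $4$--punctured sphere, with two arcs of each slope. For $0<n<N$, stack a layer made of two copies of $\Delta_n$. Each arc of slope $p_n$ or $q_n$ lies on both copies, and each arc of slope $v_n^\pm$ on one. Fold the bottom sphere along its two arcs of slope $v_0^+$; this identifies the four arcs of slopes $p_0,q_0$ to a single edge. Fold the top sphere in the same way along $v_N^-$. The result is an ideal triangulation of the link complement.

\begin{proof}
Replace periodicity by the boundary conditions
\[
\sigma_0=\sigma_N=0,\qquad w_0=w_N=\pi/2,
\]
and impose \eqref{balanced} for $0<n<N$.

\emph{Lengths.} Let $w^0$ be $\pi/2$ at $0$ and $N$, and $1$ at the hinges. Between two consecutive such indices $j<k$, interpolate linearly and add $\delta(n-j)(k-n)$. For small $\delta>0$ this gives positive angles, because $\pi/2-1<1$. Both $\sigma$ and $w-w^0$ vanish at $0$ and $N$, so $\sigma\cdot H(w-w^0)=H\sigma\cdot(w-w^0)$, with sums over $0<n<N$. The proof of Proposition \ref{brouwer} therefore applies.

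\emph{Degeneracies.} Count $0$ and $N$ as flat. The proof of Lemma \ref{domino} is unchanged for $0<n<N$, and shows in particular that $1$ and $N-1$ are not flat. Since $P_0^2+Q_0^2=P_N^2+Q_N^2=0$, we have $K_0P_0Q_0=Z_0^+$ and $K_{N-1}P_NQ_N=Z_N^-$. So in Lemma \ref{green}, a fan containing $e_0$ or $e_N$ simply has no boundary term at that end. In the proof of Proposition \ref{noflat}, the nonzero boundary term of each fan comes from its end at $e_n$. Hence no index $0<n<N$ is flat.

\emph{Gluing.} The lengths are compatible with the folds, since $|P_0|=|Q_0|$ and $|P_N|=|Q_N|$. For an arc whose slope is an end of neither $e_0$ nor $e_N$, the total angle is given by \eqref{total}; the convention $\gamma_0=\gamma_N=0$ accounts for the absent layers and agrees with $\gamma=\pi-2w$. Now let $v$ be the common end of $e_0$ and $e_1$, with fan $e_0,\dots,e_k$. Here $k<N$, because there is a hinge. Telescoping over $1\le n\le k$ shows that each arc of slope $v$ carries the angle
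\[
2(w_1-w_0+w_{k+1})+\gamma_{k+1}=2w_1.
\]
Each arc of the other slope of $e_0$ carries $\gamma_1=\pi-2w_1$. The four arcs together carry $2\pi$, and the same holds at $e_N$. Completeness follows as in Section \ref{gluing}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASWY} H. Akiyoshi, M. Sakuma, M. Wada and Y. Yamashita, \emph{Punctured torus groups and 2-bridge knot groups I}, Lecture Notes in Math. 1909, Springer (2007).

\bibitem{BPS} A. I. Bobenko, U. Pinkall and B. A. Springborn, \emph{Discrete conformal maps and ideal hyperbolic polyhedra}, Geom. Topol. 19 (2015), 2155--2215.

\bibitem{Bow} B. H. Bowditch, \emph{A variation of McShane's identity for once-punctured torus bundles}, Topology 36 (1997), 325--334.

\bibitem{FH} W. Floyd and A. Hatcher, \emph{Incompressible surfaces in punctured-torus bundles}, Topology Appl. 13 (1982), 263--282.

\bibitem{FG} D. Futer and F. Gu\'eritaud, \emph{From angled triangulations to hyperbolic structures}, Contemp. Math. 541 (2011), 159--182.

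\bibitem{Ge} H. Ge, \emph{Geometric ideal triangulations of hyperbolic 3-manifolds}, arXiv:2609.27635.

\bibitem{Gue} F. Gu\'eritaud, \emph{On canonical triangulations of once-punctured torus bundles and two-bridge link complements}, with an appendix by D. Futer, Geom. Topol. 10 (2006), 1239--1284.

\bibitem{GS} F. Gu\'eritaud and S. Schleimer, \emph{Canonical triangulations of Dehn fillings}, Geom. Topol. 14 (2010), 193--242.

\bibitem{HI} K. Hikami and R. Inoue, \emph{Cluster algebra and complex volume of once-punctured torus bundles and two-bridge knots}, arXiv:1212.6042.

\bibitem{Jor} T. J{\o}rgensen, \emph{On pairs of once-punctured tori}, in: Kleinian groups and hyperbolic 3-manifolds, London Math. Soc. Lecture Note Ser. 299 (2003), 183--207.

\bibitem{Lack} M. Lackenby, \emph{The canonical decomposition of once-punctured torus bundles}, Comment. Math. Helv. 78 (2003), 363--384.

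\bibitem{LY} F. Luo and T. Yang, \emph{Volume and rigidity of hyperbolic polyhedral 3-manifolds}, J. Topol. 11 (2018), 1--29.

\bibitem{Men} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984), 37--44.

\bibitem{Otal} J.-P. Otal, \emph{Le th\'eor\`eme d'hyperbolisation pour les vari\'et\'es fibr\'ees de dimension 3}, Ast\'erisque 235 (1996).

\bibitem{Parker} J. R. Parker, \emph{Tetrahedral decomposition of punctured torus bundles}, in: Kleinian groups and hyperbolic 3-manifolds, London Math. Soc. Lecture Note Ser. 299 (2003), 275--291.

\bibitem{Penner} R. C. Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. 113 (1987), 299--339.

\bibitem{Rivin} I. Rivin, \emph{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. 139 (1994), 553--580.

\bibitem{SW} M. Sakuma and J. Weeks, \emph{Examples of canonical decompositions of hyperbolic link complements}, Japan. J. Math. 21 (1995), 393--439.

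\end{thebibliography}

\end{document}
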